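\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Shellable triangulation and $h^*$-polynomial of matroid polytopes]{Shellable triangulation and $h^*$-polynomial\\ of matroid polytopes}
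\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a matroid and $P(M)$ its base polytope. We give a combinatorial interpretation of the $h^*$-polynomial of $P(M)$ for every $M$. Such interpretations were known for uniform matroids and, more generally, for positroids. We introduce \emph{sweeps}, which are pairs formed by a decreasing forest and a permutation, and we select some of them by the greedy algorithm. The selected sweeps index the simplices of a regular unimodular triangulation of $P(M)$. A shelling of this triangulation shows that $h^*_j$ is the number of selected sweeps with $j$ \emph{reversals}. For a natural half-open version of $P(M)$, the corresponding statistic is one more than the ordinary number of ascents of the permutation. The first formula extends to all integral generalized permutohedra.
\end{abstract}

\maketitle

\section{Introduction}

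\noindent The lattice points in the dilations of a lattice polytope are encoded by its $h^*$-polynomial. Stanley proved in \cite{Stanley80} that the coefficients of this polynomial are non-negative integers, and a basic problem of Ehrhart theory is to say what they count. For the cube they are the Eulerian numbers, and for an order polytope they count linear extensions by descents.

The base polytope $P(M)$ of a matroid $M$ is the convex hull of the indicator vectors of its bases. De Loera, Haws and K\"oppe \cite{DHK} conjectured that $P(M)$ has positive Ehrhart coefficients and a unimodal $h^*$-vector. The first conjecture is false in general \cite{FerroniNeg}, although it holds for lattice path matroids \cite{FMP} and for positroids \cite{LiShao}. The second is open, and by \cite{FerroniUni} it cannot follow from the integer decomposition property alone.

Interpretations of the $h^*$-vector of $P(M)$ have been found one class at a time. For a uniform matroid, $P(M)$ is a hypersimplex and Katzman \cite{Katzman} gave a formula with signs. Li \cite{Li} proved a conjecture of Stanley describing the $h^*$-vector of the half-open hypersimplex by descents, and Kim \cite{Kim} proved a conjecture of Early \cite{Early} for the closed one. Lattice path matroids are treated in \cite{KMR} and \cite{BKV}. The most general result known to us is due to Jiang \cite{Jiang}, who handles closed and half-open positroid polytopes; see also \cite{BJ}. It relies on the alcove triangulation of \cite{Stanley77} and \cite{LP}, which is not available for a general matroid. For general matroids, the volume formula of \cite{ABD} involves cancellation. Backman and Liu \cite{BL} proved by a recursive construction that every $P(M)$ has a regular unimodular triangulation. Hence its $h^*$-vector is the $h$-vector of some shellable complex, but to our knowledge no explicit objects and statistic have been extracted from that construction.

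In this paper we solve the interpretation problem for all matroids. In Section~\ref{sec:prelim} we fix the notation and recall what we need about shellings. In Section~\ref{sec:sweeps} we define \emph{sweeps}. A sweep is a sequence of orderings of the ground set, in which the vertices of a decreasing forest jump over their subtrees one at a time. It is \emph{admissible} if every jump changes the greedy basis. We use sweeps to count the lattice points of a trimmed Minkowski sum of arbitrary matroid polytopes (Proposition~\ref{prop:count}); for sums of simplices this count is due to Postnikov \cite[Theorem 11.3]{Postnikov}. It follows that the $h^*$-polynomial of a half-open version of $P(M)$ enumerates the admissible sweeps by ascents (Theorem~\ref{thm:halfopen}). This is a counterpart, for every matroid, of the half-open formulas of Li and Jiang.

In Section~\ref{sec:shelling} we show that the admissible sweeps index the simplices of a regular unimodular triangulation, and we determine the restriction sets of a shelling of it (Theorem~\ref{thm:shelling}). We then obtain the main result: the $j$-th coefficient of the $h^*$-polynomial of $P(M)$ is the number of admissible sweeps with $j$ reversals (Theorem~\ref{thm:main}). Admissibility and reversals can be checked in polynomial time, so this is also a combinatorial interpretation in the sense of \cite{Pak}. We end with the extension to integral generalized permutohedra (Corollary~\ref{cor:gp}) and with a question on unimodality.

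\section{Matroid polytopes and shellings}\label{sec:prelim}

\noindent We follow \cite{Oxley} for matroids. Let $M$ be a matroid on $[n]=\{1,\dots,n\}$ with rank function $r$, closure operator $\cl$ and connected components $E_1,\dots,E_c$. For $x\in\RR^n$ and $S\subseteq[n]$ we put $x(S)=\sum_{i\in S}x_i$. We write $S+e$ for $S\cup\{e\}$, and we identify a basis $B$ with its indicator vector $\one_B$. By a theorem of Edmonds \cite{Edmonds},
\[
P(M)=\{x\in\RR^n:\ x([n])=r([n]),\ x(S)\le r(S)\text{ for all }S\subseteq[n]\}.
\]
The affine hull of $P(M)$ is given by the equations $x(E_i)=r(E_i)$, so $P(M)$ has dimension $d=n-c$. We assume $d\ge1$, since otherwise $P(M)$ is a point.

Let $\pi$ be a word in which every element of the ground set occurs once. The \emph{greedy basis} $G_M(\pi)$ consists of the letters that are not in the closure of the letters preceding them. We use the following standard property. If real weights are weakly decreasing along $\pi$, then $G_M(\pi)$ is a basis of maximum weight, and every basis of maximum weight has the same number of elements of each weight as $G_M(\pi)$.

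The \emph{$h^*$-polynomial} of a $d$-dimensional lattice polytope $P\subseteq\RR^n$ is defined by
\[
\sum_{k\ge0}|kP\cap\ZZ^n|\,z^k=\frac{h^*_P(z)}{(1-z)^{d+1}} .
\]
A $d$-dimensional lattice simplex in $P$ is \emph{unimodular} if its vertices form an affine basis of the lattice points in the affine hull of $P$. Volumes are normalized so that such a simplex has volume $1$.

An ordering $S_1,\dots,S_m$ of the facets of a pure simplicial complex is a \emph{shelling} if for each $i$ there is a set $R(S_i)$ of vertices of $S_i$ with the following property: a face of $S_i$ lies in no earlier facet if and only if it contains $R(S_i)$. The set $R(S_i)$ is the \emph{restriction set} of $S_i$. The $h^*$-vector of $P$ is the $h$-vector of any unimodular triangulation of $P$ (see \cite{Stanley80}, \cite{BM}), and by a theorem of McMullen and Walkup \cite[Corollary 5.1.14]{BH} the latter can be read from a shelling. Together these results give the following.

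\begin{prop}\label{prop:MW}
If $S_1,\dots,S_m$ is a shelling of a unimodular triangulation of a lattice polytope $P$, then $h^*_P(z)=\sum_{i=1}^m z^{|R(S_i)|}$.
\end{prop}

\noindent The next lemma is a form of the line shelling of Bruggesser and Mani \cite{BrM}. We include a proof because we need the restriction sets.

\begin{lemma}\label{lem:line}
Let $V\subseteq\RR^n$ be finite, $P=\conv V$ and $\omega:V\to\RR$. Let $\cT$ be a set of simplices of dimension $\dim P$, with vertices in $V$, whose union is $P$. For $S\in\cT$ let $L_S$ be the affine function on the affine hull of $P$ that agrees with $\omega$ on the vertices of $S$. Assume that $L_S(v)>\omega(v)$ whenever $v\in V$ is not a vertex of $S$. Then $\cT$ is a regular triangulation of $P$.

Moreover, let $q\in P$ have non-zero barycentric coordinates with respect to every $S\in\cT$. Then any ordering of $\cT$ by weakly increasing values of $L_S(q)$ is a shelling, and $R(S)$ is the set of vertices of $S$ at which the barycentric coordinate of $q$ is negative.
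\end{lemma}

\begin{proof}
Let $S,S'\in\cT$ and $x\in S'$. Writing $x$ as a convex combination of the vertices of $S'$, we get $L_S(x)\ge L_{S'}(x)$, with equality if and only if every vertex with positive coefficient is a vertex of $S$. Hence the simplices meet in common faces, and a point $x\in P$ lies in $S$ if and only if $L_S(x)=\min_{S'}L_{S'}(x)$. This proves the first assertion.

Let $R(S)$ be the set described in the statement and let $F$ be a face of the triangulation. Let $x$ be the barycenter of $F$ and put $y=(1-\eta)x+\eta q$ for a small $\eta>0$; if $F=\emptyset$, put $y=q$. By the previous paragraph, the simplices containing $y$ are those that minimize $L_S(q)$ among the simplices having $F$ as a face. On the other hand, if $F$ is a face of $S$, then $y\in S$ if and only if $R(S)\subseteq F$. In that case all barycentric coordinates of $y$ are positive, so no other simplex contains $y$. Therefore $R(S)\subseteq F$ if and only if $S$ is the first simplex having $F$ as a face.
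\end{proof}

\section{Sweeps and lattice points of matroid polytopes}\label{sec:sweeps}

\noindent In this section we introduce the objects that appear in our formulas and we use them to count lattice points.

A \emph{decreasing forest} is a rooted forest on a finite set of integers in which every non-root vertex $j$ is smaller than its parent $p(j)$. We denote by $C(j)$ the set consisting of $j$ and its descendants.

\begin{defn}\label{def:sweep}
A \emph{sweep} is a pair $(T,\sigma)$, where $T$ is a decreasing forest and $\sigma=\sigma_1\cdots\sigma_d$ is a permutation of its non-root vertices. It defines words $\pi^0,\dots,\pi^d$ as follows. Let $e$ be a vertex with children $j_1,\dots,j_s$, listed in the order in which they occur in $\sigma$. If exactly $a$ of them belong to $\{\sigma_1,\dots,\sigma_t\}$, we set recursively
\[
\pi^t(e)=\pi^t(j_1)\cdots\pi^t(j_a)\;e\;\pi^t(j_{a+1})\cdots\pi^t(j_s).
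\]
The word $\pi^t$ is the concatenation of the words $\pi^t(e)$ over the roots $e$, in increasing order.
\end{defn}

\noindent Every set $C(j)$ occupies consecutive positions in every $\pi^t$. We pass from $\pi^{t-1}$ to $\pi^t$ by letting the letter $e_t=p(\sigma_t)$ jump over the letters of $C(\sigma_t)$, which stand immediately to its right. Let $U_t$ be the set of letters preceding $e_t$ in $\pi^{t-1}$. We say that the $t$-th jump is \emph{effective} for a matroid $N$ on the vertex set of $T$ if
\[
e_t\notin\cl_N(U_t)\qquad\text{and}\qquad e_t\in\cl_N\big(U_t\cup C(\sigma_t)\big).
\]

\begin{lemma}\label{lem:jump}
The bases $G_N(\pi^{t-1})$ and $G_N(\pi^t)$ are different if and only if the $t$-th jump is effective for $N$. In this case the second is obtained from the first by replacing $e_t$ with an element $f_t\in C(\sigma_t)$. In particular $f_t<e_t$.
\end{lemma}

\begin{proof}
A letter outside $C(\sigma_t)+e_t$ has the same set of predecessors in the two words. A letter of $C(\sigma_t)$ has fewer predecessors in $\pi^t$, so it cannot leave the greedy basis. The letter $e_t$ has more, so it cannot enter. Since the two bases have the same size, they differ exactly when $e_t$ leaves, that is, when the jump is effective. In that case exactly one letter of $C(\sigma_t)$ enters.
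\end{proof}

\begin{defn}\label{def:adm}
A sweep $S=(T,\sigma)$ on $[n]$ is \emph{admissible} for $M$ if the vertex sets of the trees of $T$ are the connected components of $M$ and every jump is effective for $M$. We denote by $\cS(M)$ the set of admissible sweeps. For $S\in\cS(M)$ we put
\[
B_t=G_M(\pi^t)\quad(0\le t\le d),\qquad \Delta_S=\conv\{B_0,\dots,B_d\}.
\]
The \emph{exchange graph} of $S$ is the graph on $[n]$ with edges $\{e_t,f_t\}$ for $t\in[d]$.
\end{defn}

\begin{exa}\label{exa:U24}
Let $M=U_{2,4}$, so that the greedy basis of a word consists of its first two letters. By Lemma~\ref{lem:jump} the root $4$ cannot re-enter the basis, so in an admissible sweep its only child is $3$. The tree is then determined by $p(1)\in\{2,3\}$, and the admissible sweeps are the following four.
\[
\begin{array}{cccc}
\toprule
p(1)&\sigma&\pi^0,\ \pi^1,\ \pi^2,\ \pi^3&B_0,\ B_1,\ B_2,\ B_3\\
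\midrule
3&132&4312,\ 4132,\ 1324,\ 1234&34,\ 14,\ 13,\ 12\\
2&312&4321,\ 3214,\ 3124,\ 1234&34,\ 23,\ 13,\ 12\\
2&213&4321,\ 4213,\ 4123,\ 1234&34,\ 24,\ 14,\ 12\\
3&231&4321,\ 4231,\ 2314,\ 2134&34,\ 24,\ 23,\ 12\\
\bottomrule
\end{array}
\]
The corresponding simplices triangulate the octahedron $P(M)$ around the diagonal from $34$ to $12$.
\end{exa}

\begin{lemma}\label{lem:unimodular}
Let $S=(T,\sigma)\in\cS(M)$. The exchange graph of $S$ is a forest with components $E_1,\dots,E_c$, and $\Delta_S$ is a unimodular $d$-simplex. Distinct admissible sweeps give distinct simplices.
\end{lemma}

\begin{proof}
For every vertex $e$ and every child $j$ of $e$, the jump of $e$ over $C(j)$ contributes one edge joining $e$ to $C(j)$, and these are all the edges. By induction from the leaves, the edges $\{e_t,f_t\}$ with $e_t\in C(e)$ form a spanning tree of $C(e)$. This proves the first claim. Consequently the vectors $B_t-B_{t-1}=\one_{\{f_t\}}-\one_{\{e_t\}}$ form a basis of the lattice $\{x\in\ZZ^n: x(E_i)=0\text{ for all }i\}$, so $\Delta_S$ is unimodular.

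Since $f_t<e_t$, the number $\sum_{i\in B_t}2^i$ strictly decreases with $t$. Thus $\Delta_S$ determines the sequence $B_0,\dots,B_d$, and hence the pairs $(e_t,f_t)$. The roots of $T$ are the maxima of the sets $E_i$. If $C(e)$ is known, then the sets $C(j)$ for the children $j$ of $e$ are the components of the exchange graph restricted to $C(e)\setminus\{e\}$, and $j=\max C(j)$. So $T$ is determined. Finally, $\sigma_t$ is the child $j$ of $e_t$ with $f_t\in C(j)$.
\end{proof}

\noindent To count lattice points by induction we need to allow several matroids at once. Let $N_1,\dots,N_k$, with $k\ge1$, be matroids on the same non-empty set $C\subseteq[n]$, not necessarily connected. Let $r_1,\dots,r_k$ be their rank functions and $\rho=r_1+\dots+r_k$. We set
\[
\Tr(N_1,\dots,N_k)=\{y\in\ZZ^C:\ y(C)=\rho(C)-1,\ y(S)\le\rho(S)-1\text{ for all }\emptyset\ne S\subseteq C\}.
\]
In the terminology of \cite{Postnikov}, these are the lattice points of the \emph{trimmed} Minkowski sum of the polytopes $P(N_i)$.

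A \emph{leveled tree} on $C$ is a pair $(T,\ell)$, where $T$ is a decreasing tree on $C$ and $\ell$ is a map from its non-root vertices to $[k]$. We list these vertices by increasing level, and by decreasing label within each level. This gives a permutation $\sigma$, and so a sweep $(T,\sigma)$. We call $(T,\ell)$ \emph{admissible} for $(N_1,\dots,N_k)$ if, for every $t$, the $t$-th jump is effective for $N_{\ell(\sigma_t)}$.

The proof of the next proposition uses the nested minimizers of a monotone family of submodular functions, as in \cite{Topkis} and in the theory of principal partitions \cite{Fujishige}.

\begin{prop}\label{prop:count}
The cardinality of $\Tr(N_1,\dots,N_k)$ is the number of leveled trees on $C$ that are admissible for $(N_1,\dots,N_k)$.
\end{prop}

\begin{proof}
We use induction on $|C|$. If $|C|=1$, both numbers are $1$. Otherwise put $e=\max C$ and $C'=C\setminus\{e\}$. Consider a chain
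\[
\emptyset=W_0\subseteq W_1\subseteq\dots\subseteq W_k=C',\qquad C_m=W_m\setminus W_{m-1}.
\]
We call it \emph{good} if $e\in\cl_{N_m}(W_m)\setminus\cl_{N_m}(W_{m-1})$ whenever $C_m\ne\emptyset$. For each such $m$ we define matroids on $C_m$ by
\[
N_i^m=\begin{cases}\big(N_i/(W_{m-1}+e)\big)|C_m&\text{if }i<m,\\[2pt] (N_i/W_{m-1})|C_m&\text{if }i\ge m.\end{cases}
\]
We show that each of the two numbers in the statement is the sum, over the good chains, of the product of the corresponding numbers for the tuples $(N_1^m,\dots,N_k^m)$ with $C_m\neq\emptyset$.

\smallskip
\noindent\emph{Step 1: the trees.} Let $(T,\ell)$ be a leveled tree in which all jumps of the root $e$ are effective for the required matroids. After a jump that is effective for $N_m$, the letter $e$ lies in the $N_m$-closure of its predecessors, and this remains true. Hence the children of $e$ have distinct levels. Let $C_m=C(j)$ if $e$ has a child $j$ of level $m$, and $C_m=\emptyset$ otherwise. The condition on the jumps of $e$ says exactly that the resulting chain is good.

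Now consider a jump of level $i$ that takes place inside $C_m=C(j)$. The vertex $j$ is larger than its descendants, so $e$ has already jumped over $C_m$ if and only if $i\ge m$. At that moment the letters preceding $C_m$ form the set $W_{m-1}$ if $i\ge m$, and $W_{m-1}+e$ if $i<m$. Therefore the jump is effective for $N_i$ if and only if the corresponding jump of the leveled subtree on $C_m$ is effective for $N_i^m$. This gives the required decomposition of the admissible leveled trees.

\smallskip
\noindent\emph{Step 2: the chain of a lattice point.} A vector $y\in\ZZ^C$ with $y(C)=\rho(C)-1$ is determined by its restriction to $C'$, which is arbitrary. For $0\le m\le k$ and $S\subseteq C'$ we put
\[
\varphi_m(S)=\sum_{i\le m}\big(r_i(S+e)-r_i(\{e\})\big)+\sum_{i>m}r_i(S)-y(S).
\]
Each $\varphi_m$ is integer valued and submodular, and $\varphi_m(\emptyset)=0$. The difference
\[
\delta_m(S)=\varphi_{m-1}(S)-\varphi_m(S)=r_m(S)+r_m(\{e\})-r_m(S+e)
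\]
takes values in $\{0,1\}$ and is weakly increasing in $S$. Hence
\begin{equation}\label{eq:mono}
\text{for $A\subseteq A'$, the difference $\varphi_m(A')-\varphi_m(A)$ is weakly decreasing in $m$.}
\end{equation}
The minimizers of a submodular function are closed under union, so $\varphi_m$ has a largest minimizer $W_m(y)$. Writing $A=W_{m-1}(y)$ and $A'=W_m(y)$, we have
\[
\varphi_m(A\cup A')-\varphi_m(A')\le\varphi_m(A)-\varphi_m(A\cap A')\le\varphi_{m-1}(A)-\varphi_{m-1}(A\cap A')\le0.
\]
Thus $W_{m-1}(y)\subseteq W_m(y)$.

For $\emptyset\ne S\subseteq C'$, the inequality $y(S)\le\rho(S)-1$ means $\varphi_0(S)>0$. For $S\subseteq C'$, the inequality $y(S+e)\le\rho(S+e)-1$ means $\varphi_k(C')\le\varphi_k(S)$. So $y\in\Tr(N_1,\dots,N_k)$ if and only if $W_0(y)=\emptyset$ and $W_k(y)=C'$.

\smallskip
\noindent\emph{Step 3: the lattice points with a given chain.} Fix a chain $(W_m)$ from $\emptyset$ to $C'$. It remains to prove that $W_m(y)=W_m$ for all $m$ if and only if the chain is good and $y|_{C_m}\in\Tr(N_1^m,\dots,N_k^m)$ whenever $C_m\ne\emptyset$. For $X\subseteq C_m$ put
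\[
\gamma_{i,m}(X)=\varphi_i(W_{m-1}\cup X)-\varphi_i(W_{m-1}).
\]
The number $\gamma_{m-1,m}(X)+y(X)$ is the sum of the ranks of $X$ in $N_1^m,\dots,N_k^m$. So the stated conditions say that, for every $m$ with $C_m\ne\emptyset$,
\begin{equation}\label{eq:cond}
\begin{gathered}
\gamma_{m-1,m}(X)\ge1\quad\text{for all }\emptyset\ne X\subseteq C_m,\\
\gamma_{m-1,m}(C_m)=1,\qquad \delta_m(W_m)-\delta_m(W_{m-1})=1.
\end{gathered}
\end{equation}

Suppose that $W_m(y)=W_m$ for all $m$. The first condition in \eqref{eq:cond} holds because $W_{m-1}$ is the largest minimizer of $\varphi_{m-1}$. From $\varphi_m(W_m)\le\varphi_m(W_{m-1})$ we obtain
\[
1\le\gamma_{m-1,m}(C_m)\le\delta_m(W_m)-\delta_m(W_{m-1})\le1,
\]
which gives the other two.

Conversely, assume \eqref{eq:cond} and fix $i\in\{0,\dots,k\}$. By submodularity, every $S\subseteq C'$ satisfies
\[
\varphi_i(S)=\sum_{m=1}^k\big(\varphi_i(S\cap W_m)-\varphi_i(S\cap W_{m-1})\big)\ge\sum_{m=1}^k\gamma_{i,m}(S\cap C_m).
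\]
If $m>i$ and $X\ne\emptyset$, then $\gamma_{i,m}(X)\ge\gamma_{m-1,m}(X)\ge1$ by \eqref{eq:mono}. If $m\le i$, then \eqref{eq:cond} gives $\gamma_{m,m}(X)\ge0=\gamma_{m,m}(C_m)$ for all $X\subseteq C_m$, and so $\gamma_{i,m}(X)\ge\gamma_{i,m}(C_m)$ by \eqref{eq:mono}. Therefore
\[
\varphi_i(S)\ge\sum_{m\le i}\gamma_{i,m}(C_m)=\varphi_i(W_i),
\]
with strict inequality if $S\not\subseteq W_i$. Hence $W_i(y)=W_i$, which completes the proof.
\end{proof}

\noindent We apply this to the \emph{half-open base polytope}
\[
P^-(M)=\{x\in P(M):\ x(S)<r(S)\text{ for all $i$ and all }\emptyset\ne S\subseteq E_i\setminus\{\max E_i\}\}.
\]
It contains the relative interior of $P(M)$, because none of these functions $x(S)$ is constant on $P(M)$. We write $\asc(\sigma)$ for the number of $t\in[d-1]$ with $\sigma_t<\sigma_{t+1}$.

\begin{thm}\label{thm:halfopen}
For every matroid $M$ with $d\geq 1$,
\[
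\sum_{k\ge1}|kP^-(M)\cap\ZZ^n|\,z^k=\frac{1}{(1-z)^{d+1}}\sum_{(T,\sigma)\in\cS(M)}z^{\asc(\sigma)+1}.
\]
In particular, the normalized volume of $P(M)$ is $|\cS(M)|$.
\end{thm}

\begin{proof}
Subtracting $1$ from each coordinate indexed by some $\max E_i$ identifies $kP^-(M)\cap\ZZ^n$ with the product over $i$ of the sets $\Tr(M|E_i,\dots,M|E_i)$, each with $k$ entries. By Proposition~\ref{prop:count}, its cardinality is the number of ways to choose an admissible leveled tree on each component.

Given leveled trees on the components, let $T$ be their union and list all non-root vertices by increasing level and decreasing label, obtaining $\sigma$. Since $M$ is the direct sum of its components, the leveled trees are all admissible if and only if $(T,\sigma)\in\cS(M)$. A fixed $\sigma$ arises from the maps $\ell$ such that $1\le\ell(\sigma_1)\le\dots\le\ell(\sigma_d)\le k$, with $\ell(\sigma_t)<\ell(\sigma_{t+1})$ whenever $\sigma_t<\sigma_{t+1}$. Hence
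\[
|kP^-(M)\cap\ZZ^n|=\sum_{(T,\sigma)\in\cS(M)}\binom{k+d-1-\asc(\sigma)}{d},
\]
which is the stated identity. The last assertion follows by multiplying by $d!/k^d$ and letting $k\to\infty$.
\end{proof}

\begin{rmk}
In Example~\ref{exa:U24} each of the four permutations has one ascent, so the numerator in Theorem~\ref{thm:halfopen} is $4z^2$. Indeed $P^-(U_{2,4})$ has no lattice point, while the lattice points of $2P^-(U_{2,4})$ are $(1,1,1,1)$, $(0,1,1,2)$, $(1,0,1,2)$ and $(1,1,0,2)$.
\end{rmk}

\section{Shellability and the $h^*$-polynomial of a matroid polytope}\label{sec:shelling}

\noindent In this section we turn to the closed polytope. We first prove that the simplices $\Delta_S$ fit together. For a basis $B$ and $e\in[n]$ we put
\[
\nu_e(B)=\sum_{i\in B,\ i>e}2^i,\qquad
\omega_e(B)=\begin{cases}\nu_e(B)&\text{if }e\in B,\\0&\text{if }e\notin B.\end{cases}
\]
If $\mu$ is a probability distribution on the bases of $M$, its \emph{mean} is the point $\sum_B\mu(B)\one_B$. We set $\omega_e(\mu)=\sum_B\mu(B)\omega_e(B)$ and $\Omega(\mu)=(\omega_n(\mu),\dots,\omega_1(\mu))$.

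\begin{prop}\label{prop:lex}
Let $S\in\cS(M)$ and let $\lambda$ be a probability distribution on the vertices $B_0,\dots,B_d$ of $\Delta_S$. If $\mu\ne\lambda$ is a probability distribution on the bases of $M$ with the same mean as $\lambda$, then $\Omega(\mu)$ is lexicographically smaller than $\Omega(\lambda)$.
\end{prop}

\begin{proof}
Let $S=(T,\sigma)$ and $e\in[n+1]$. The \emph{$e$-blocks} are the singletons $\{i\}$ with $i\ge e$, together with the sets $C(j)$ such that $j<e$ and either $j$ is a root or $p(j)\ge e$. They partition $[n]$, and each of them occupies consecutive positions in every word $\pi^t$. An \emph{$e$-period} is a maximal interval $I\subseteq\{0,\dots,d\}$ such that $e_t<e$ whenever $t-1,t\in I$.

A jump with $e_t<e$ takes place inside one $e$-block. So, as $t$ ranges over an $e$-period $I$, the order of the $e$-blocks in $\pi^t$ is constant, and so is $|B_t\cap X|$ for every $e$-block $X$. Let $\cF_e(I)$ be the set of bases $B$ such that $|B\cap X|=|B_t\cap X|$ for all $e$-blocks $X$ and $t\in I$. We write $\lambda(I)=\sum_{t\in I}\lambda(B_t)$.

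Assume that $\mu$ has the same mean as $\lambda$ and that $\Omega(\mu)\ge\Omega(\lambda)$ lexicographically. We prove by descending induction on $e$ that
\begin{equation}\label{eq:ind}
\omega_i(\mu)=\omega_i(\lambda)\ \text{ for } e\le i\le n,\qquad \mu(\cF_e(I))=\lambda(I)\ \text{ for every $e$-period }I.
\end{equation}
For $e=1$ all blocks and all periods are singletons, so \eqref{eq:ind} gives $\mu=\lambda$, as required. For $e=n+1$ the blocks are the components of $M$, there is one period $I$, and $\cF_{n+1}(I)$ contains every basis. So \eqref{eq:ind} holds in this case. Now let $e\le n$ and assume \eqref{eq:ind} for $e+1$.

\smallskip
\noindent\emph{Step 1: the periods.} For an $(e+1)$-period $I$, the function $\nu_e$ has a constant value $\nu(I)$ on $\cF_{e+1}(I)$. Consecutive $(e+1)$-periods are separated by an exchange that removes an element larger than $e$ and adds a smaller one than the element removed. Hence $\nu(I)$ strictly decreases from each period to the next. In particular the sets $\cF_{e+1}(I)$ are disjoint, and by \eqref{eq:ind} their union contains the support of $\mu$.

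The set $C=C(e)$ is an $(e+1)$-block. Let $C_1,\dots,C_s$ be the vertex sets of the subtrees of the children of $e$, in the order in which $e$ jumps over them, and let $I_a$ be the $(e+1)$-period in which $e$ jumps over $C_a$. Between two of these jumps $e$ must re-enter the basis, which requires a jump with $e_t>e$. Thus $I_1,\dots,I_s$ are distinct and $\nu(I_1)>\dots>\nu(I_s)$. The $e$-blocks are obtained from the $(e+1)$-blocks by splitting $C$ into $\{e\},C_1,\dots,C_s$. The $e$-periods are obtained by splitting each $I_a$ into the part $I_a'$ before the jump of $e$ and the part $I_a''$ after it.

\smallskip
\noindent\emph{Step 2: a function maximized by the sweep.} Define
\[
g(B)=\omega_e(B)+\sum_{a=1}^s\nu(I_a)\,|B\cap C_a|.
\]
Fix an $(e+1)$-period $I$ and $t\in I$, and let $U$ be the set of letters preceding $C$ in $\pi^t$. Since $U$ is a union of $(e+1)$-blocks, every $B\in\cF_{e+1}(I)$ satisfies $|B\cap U|=r(U)$ and $|B\cap(U\cup C)|=r(U\cup C)$. So $B\cap C$ is a basis of $(M/U)|C$. Moreover $g(B)$ is the weight of $B\cap C$, when $e$ has weight $\nu(I)$ and the elements of $C_a$ have weight $\nu(I_a)$.

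These weights are weakly decreasing along $\pi^t(e)$: if $e$ has already jumped over $C_a$, then $\nu(I)\le\nu(I_a)$, and otherwise $\nu(I)\ge\nu(I_a)$. Since $B_t\cap C$ is the greedy basis of $(M/U)|C$ for the word $\pi^t(e)$, the basis $B_t$ maximizes $g$ on $\cF_{e+1}(I)$.

By \eqref{eq:ind} for $e+1$, it follows that $\sum_B\mu(B)g(B)\le\sum_B\lambda(B)g(B)$. The two distributions have the same mean, so this says $\omega_e(\mu)\le\omega_e(\lambda)$. The earlier entries of $\Omega(\mu)$ and $\Omega(\lambda)$ agree, so our assumption forces equality. Consequently, every $B\in\cF_{e+1}(I)$ with $\mu(B)>0$ maximizes $g$ on $\cF_{e+1}(I)$, and so $B\cap C$ has as many elements of each weight as $B_t\cap C$.

\smallskip
\noindent\emph{Step 3: the masses.} Let $B\in\cF_{e+1}(I)$ with $\mu(B)>0$. If $I$ is none of $I_1,\dots,I_s$, the weights of $e,C_1,\dots,C_s$ are distinct. So $B\in\cF_e(I)$, and therefore $\mu(\cF_e(I))=\lambda(I)$. If $I=I_a$, only $e$ and $C_a$ have equal weights. So $B\in\cF_e(I_a')$ if $e\in B$, and $B\in\cF_e(I_a'')$ if $e\notin B$.

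Finally, fix $a$ and compare the expectations of $|B\cap C_a|$ under $\mu$ and $\lambda$, which are equal. By what we have just shown, every $(e+1)$-period other than $I_a$ contributes the same amount to both. The value of $|B\cap C_a|$ on $\cF_e(I_a'')$ exceeds its value on $\cF_e(I_a')$ by one, and these two sets have total mass $\lambda(I_a)$ under both distributions. Hence $\mu(\cF_e(I_a'))=\lambda(I_a')$ and $\mu(\cF_e(I_a''))=\lambda(I_a'')$. This proves \eqref{eq:ind} for $e$.
\end{proof}

\noindent We now define the statistic for the closed polytope. A \emph{reference list} for $M$ is a sequence $D_1,\dots,D_m$ of bases that affinely span $P(M)$. One may take all the bases in any order, or the $d+1$ bases of one admissible sweep.

\begin{defn}\label{def:rev}
Let $S\in\cS(M)$. For $t\in[d]$, let $A_t$ be the component containing $f_t$ of the exchange graph with the edge $\{e_t,f_t\}$ removed. For $x\in\RR^n$ we put
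\[
u_0(x)=1,\qquad u_t(x)=x(A_t)-|B_0\cap A_t|\quad(t\in[d]),\qquad u_{d+1}(x)=0.
\]
An index $t\in\{0,\dots,d\}$ is a \emph{reversal} of $S$ if the first member $D$ of the reference list with $u_t(D)\ne u_{t+1}(D)$ satisfies $u_t(D)<u_{t+1}(D)$. We denote by $\rev(S)$ the number of reversals of $S$.
\end{defn}

\noindent A point $x$ in the affine hull of $P(M)$ can be written uniquely as $B_0+\sum_{t=1}^d c_t(B_t-B_{t-1})$. Summing the coordinates over $A_t$ gives $c_t=u_t(x)$. Hence the barycentric coordinate of $x$ at the vertex $B_t$ of $\Delta_S$ is
\begin{equation}\label{eq:bary}
\beta_t(x)=u_t(x)-u_{t+1}(x).
\end{equation}
This is a non-zero affine function, so the member $D$ in Definition~\ref{def:rev} always exists.

\begin{exa}\label{exa:rev}
In Example~\ref{exa:U24} take the reference list $34,14,13,12$ and the sweep with $\sigma=231$. Its pairs $(e_t,f_t)$ are $(3,2)$, $(4,3)$, $(3,1)$, so $A_1=\{2\}$, $A_2=\{1,2,3\}$ and $A_3=\{1\}$. The vectors $(u_0,\dots,u_4)$ at $34$, $14$ and $13$ are
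\[
(1,0,0,0,0),\qquad(1,0,0,1,0),\qquad(1,0,1,1,0).
\]
Thus the reversals are $t=1$ and $t=2$. The sweeps with $\sigma=132$, $312$ and $213$ have $0$, $1$ and $1$ reversals respectively. The resulting polynomial $1+2z+z^2$ is the $h^*$-polynomial of $P(U_{2,4})$.
\end{exa}

\begin{thm}\label{thm:shelling}
The simplices $\Delta_S$, for $S\in\cS(M)$, are the facets of a regular unimodular triangulation of $P(M)$. For every reference list, this triangulation has a shelling in which
\[
R(\Delta_S)=\{B_t:\ t\text{ is a reversal of }S\}.
\]
\end{thm}

\begin{proof}
Let $S\in\cS(M)$ and let $B$ be a basis that is not a vertex of $\Delta_S$. Let $\lambda$ be the uniform distribution on $B_0,\dots,B_d$. For a small $\eta>0$ define a distribution $\mu$ by $\mu(B)=\eta$ and $\mu(B_t)=\lambda(B_t)-\eta\beta_t(B)$. It has the same mean as $\lambda$. By Proposition~\ref{prop:lex}, the numbers
\[
\omega_e(B)-\sum_{t=0}^d\beta_t(B)\,\omega_e(B_t),\qquad e=n,n-1,\dots,1,
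\]
are not all zero, and the first non-zero one is negative. There are finitely many pairs $(S,B)$. So, for a small $\varepsilon>0$, the function $\omega=\sum_e\varepsilon^{n-e}\omega_e$ satisfies $\omega(B)<\sum_t\beta_t(B)\omega(B_t)$ for all of them. This is the inequality required in Lemma~\ref{lem:line}.

Proposition~\ref{prop:lex} also shows that two distinct simplices $\Delta_S$ have no common relative interior point. Otherwise such a point would be the mean of two distinct distributions, each with lexicographically smaller $\Omega$ than the other. By Lemma~\ref{lem:unimodular} and Theorem~\ref{thm:halfopen}, the volumes of the simplices add up to the volume of $P(M)$. Their union is a closed subset of $P(M)$, so it is all of $P(M)$. By Lemma~\ref{lem:line} they form a regular triangulation, and it is unimodular.

Let $D_1,\dots,D_m$ be the reference list and put $q=\sum_i\theta^iD_i\big/\sum_i\theta^i\in P(M)$ for a small $\theta>0$. For every $S$ and $t$, the number $\beta_t(q)$ is non-zero and has the sign of the first non-zero value $\beta_t(D_i)$. By \eqref{eq:bary}, it is negative exactly when $t$ is a reversal of $S$. The second part of Lemma~\ref{lem:line} gives the shelling.
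\end{proof}

\noindent We can now state the main result.

\begin{thm}\label{thm:main}
For every matroid $M$ with $d\geq 1$ and every reference list,
\[
h^*_{P(M)}(z)=\sum_{S\in\cS(M)}z^{\rev(S)}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:unimodular}, the map $S\mapsto\Delta_S$ is a bijection from $\cS(M)$ to the facets of the triangulation of Theorem~\ref{thm:shelling}. In the shelling given there, $|R(\Delta_S)|=\rev(S)$. The formula follows from Proposition~\ref{prop:MW}.
\end{proof}

\begin{rmk}
A sweep is described by at most $2n$ elements of $[n]$. Given an independence oracle, a basis $D$ and its fundamental graph can be computed in polynomial time. The components of this graph are those of $M$, and $D$ together with the $d$ exchanges along a spanning forest gives a reference list. Admissibility is tested by $d+1$ runs of the greedy algorithm, and the reversals are then read from the numbers $|D_i\cap A_t|$. Hence the function $(M,j)\mapsto h^*_j(P(M))$ lies in $\#\mathsf{P}$ relative to the oracle.
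\end{rmk}

\noindent An \emph{integral generalized permutohedron} is a lattice polytope $P\subseteq\RR^n$ whose edges are parallel to differences of coordinate vectors. Every non-empty intersection of $P$ with a cube $a+[0,1]^n$, where $a\in\ZZ^n$, has the form $a+P(M)$ for a matroid $M$ (see \cite{Fujishige}; this reduction is also used in \cite{BL}). Let $a_1+P(M_1),\dots,a_s+P(M_s)$ be the distinct such intersections of dimension $d=\dim P\ge1$. Fix lattice points $D_1,\dots,D_m$ of $P$ that affinely span it. We define the reversals of $S\in\cS(M_i)$ as in Definition~\ref{def:rev}, using the list $D_1-a_i,\dots,D_m-a_i$.

\begin{coro}\label{cor:gp}
With this notation, $h^*_P(z)=\sum_{i=1}^s\sum_{S\in\cS(M_i)}z^{\rev(S)}$.
\end{coro}

\begin{proof}
By Theorem~\ref{thm:shelling}, the unimodular simplices $a_i+\Delta_S$ cover $P$ and have disjoint relative interiors. We use the half-open decomposition of \cite{KV}. Define $q\in P$ as in the proof of Theorem~\ref{thm:shelling}, so that its barycentric coordinates are non-zero and are negative exactly at the reversals. For $x\in P$ and small $\eta>0$, the point $(1-\eta)x+\eta q$ lies in the relative interior of exactly one simplex. It lies in a given simplex if and only if $x$ belongs to it and has positive barycentric coordinates at all its reversals. Thus $P$ is partitioned by the simplices $a_i+\Delta_S$, each with $\rev(S)$ facets removed. A unimodular $d$-simplex with $j$ facets removed has Ehrhart series $z^j/(1-z)^{d+1}$, and the claim follows.
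\end{proof}

\noindent Our results do not decide the unimodality conjecture of \cite{DHK}, but they turn it into a statement about the distribution of $\rev$ on $\cS(M)$. The statistic in Theorem~\ref{thm:halfopen} is simpler, so the half-open case seems the natural one to study first.

\begin{question}
Is the polynomial $\sum_{(T,\sigma)\in\cS(M)}z^{\asc(\sigma)}$ unimodal for every matroid $M$?
\end{question}

\end{document}
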